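\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{exm}{Example}
\newtheorem*{sa}{Standing assumption}

\def\C{{\mathbb{C}}}
\def\HH{{\mathbb{H}}}
\def\E{{\mathcal{E}}}
\def\G{{\mathcal{G}}}
\def\Z{{\mathcal{Z}}}
\def\Orb{{\mathcal{O}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\dyn}{\operatorname{dyn}}
\newcommand{\wt}{\widetilde}

\title[Dynamical approximation and realization]{Dynamical approximation and realization of entire maps with infinite singular orbits}
\author{Claude}
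\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study topological entire maps with finitely many singular values whose singular orbits lie in a finite invariant tree on which the map expands. These orbits may be infinite, recurrent or dense in the tree. Nothing is assumed about the order, the tracts, the local degrees or the asymptotic values. We prove that entire functions whose combinatorics converge to such a map have a dynamically convergent subsequence. Consequently, all these combinatorics are realized by limits of postcritically finite polynomials. We also show that nonescaping-hyperbolic components with centres of this kind are bounded, uniformly along polynomial approximations.
\end{abstract}

\maketitle

\section{Introduction}

Devaney, Goldberg and Hubbard \cite{DGH} proposed to study transcendental dynamics as a limit of polynomial dynamics. Mihaljevi\'c-Brandt \cite{MB} introduced a suitable metric $\chi_{\dyn}$ for this purpose: the sum of the locally uniform distance of two entire functions and the Hausdorff distance of their sets of singular values. She showed that if holomorphic families converge in this metric, then the nonescaping-hyperbolic components of the limit are kernels of such components of the approximating families. (A map is \emph{nonescaping-hyperbolic} if its postsingular set is a compact subset of its Fatou set.)

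That theorem takes the convergence as given. To \emph{construct} transcendental maps from polynomials one has to go the other way: prescribe the combinatorics, let the degree grow, and prove that the polynomials do not degenerate. This calls for bounds that are independent of the degree. Drach and Dudko \cite{DD} describe the resulting realization problem for infinite singular orbits as a primary bottleneck of the theory, and solve it for functions of finite order that have no asymptotic values and a tame line complex. We prove such bounds for every function with finitely many singular values, when the singular orbits lie in an expanding tree.

A \emph{topological entire map} is a map $f=\alpha\circ f_0\circ\beta^{-1}$, where $f_0$ is a nonlinear entire function with finitely many singular values and $\alpha,\beta$ are homeomorphisms of $\C$. (All homeomorphisms of $\C$ will preserve orientation.) We call $f$ transcendental if $f_0$ is. Write $S(f)$ for the set of finite singular values, $\Orb(f)=\bigcup_{n\ge0}f^n(S(f))$ and $P(f)=\overline{\Orb(f)}$. The parameter space $M(f)$ of Eremenko and Lyubich \cite{EL} consists of the entire functions $g$ with
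\[
g\circ\varphi=\psi\circ f
\]
for some homeomorphisms $\varphi,\psi$. If these can be chosen isotopic relative to a set $Q$, then $g$ \emph{realizes $f$ relative to $Q$}. For $Q=P(f)$ we just say that $g$ \emph{realizes} $f$.

A \emph{model} is a pair $(f,T)$, where $f$ is a topological entire map and $T\subset\C$ is a finite tree, not a point, with $f(T)\cup S(f)\subset T$. It is \emph{expanding} if there are a path metric on $T$ and $\lambda>1$ such that $f$ multiplies by at least $\lambda$ the length of each arc of $T$ on which it is injective.

Maps $F_n=f_n\circ h_n$ \emph{converge combinatorially} to $(f,T)$ if
\begin{itemize}
\item each $(f_n,T)$ is a model with $S(f_n)=S(f)$, and on any given compact set $f_n=f$ for large $n$;
\item each $h_n$ is a homeomorphism with $h_n(T)=T$, and $h_n\to\id$ uniformly on $T$.
\end{itemize}
The $f_n$ may have finite or infinite degree. Our main result is the following.

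\begin{Theorem}\label{thm_main}
Let $(f,T)$ be a transcendental expanding model, let $F_n$ converge combinatorially to it, and let $g_n$ realize $F_n$. Then, after affine conjugation, a subsequence of $(g_n)$ converges in the metric $\chi_{\dyn}$ to a function in $M(f)$.
\end{Theorem}

Applied to polynomials, this gives a realization theorem in which no finiteness of the singular orbits is assumed.

\begin{Theorem}\label{thm_real}
For every transcendental expanding model $(f,T)$ there is a function $g\in M(f)$ with bounded postsingular set and a bijection $\iota:\Orb(f)\to\Orb(g)$ with $g\circ\iota=\iota\circ f$ such that the following hold.
\begin{itemize}
\item[$(i)$] For every finite $Q\subset\Orb(f)$, the function $g$ realizes $f$ relative to $Q$, by homeomorphisms that agree with $\iota$ on $Q$.
\item[$(ii)$] The map $\iota^{-1}$ extends to a continuous semiconjugacy $P(g)\to P(f)$.
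\item[$(iii)$] The function $g$ is a limit, in the metric $\chi_{\dyn}$, of postcritically finite polynomials.
\end{itemize}
\end{Theorem}

Kernel convergence concerns compact subsets of a component. The same bounds control whole components.

\begin{Theorem}\label{thm_hyp}
Let $(f,T)$ be a transcendental expanding model such that $P(f)$ is finite and every cycle in $P(f)$ contains a critical point. Let $f_n$ converge combinatorially to it with $h_n=\id$, let $g_n$ realize $f_n$, and let $H_n$ be the nonescaping-hyperbolic component of $g_n$ in $M(f_n)$. Then every sequence $q_n\in H_n$ has, after affine conjugation, a subsequence that converges in the metric $\chi_{\dyn}$ to a function in $M(f)$.

In particular, taking $f_n=f$, the component of a realization of $f$ is relatively compact in $M(f)$ modulo affine conjugacy.
\end{Theorem}

All three theorems apply to the parameter space of every transcendental entire function that has finitely many singular values and a critical point; see the example in Section \ref{sec_ex}.

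\begin{Remark}
When $P(f)$ is finite, Theorem \ref{thm_real} follows from van Strien's recent extension \cite{vS} of Thurston's theorem to entire maps, combined with the approximation theorem of Mukundan, Prochorov and Reinke \cite{MPR}. Our proof does not rely on these two theorems, and the new case is that of infinite $P(f)$.

The closest result in that case is \cite{DD}. There the line complex must have finitely many ends of uniform width and bounded local degrees, and asymptotic values are excluded. We need none of these assumptions. On the other hand, \cite{DD} allows more general invariant sets than finite trees and infinitely many singular values, and it proves uniqueness and local connectivity. We prove neither that $g$ is unique nor that $\iota$ is continuous.

Bounded hyperbolic components were obtained for a cosine family by Qiu and Wang \cite{QW}, and for rational maps of disjoint type with carpet Julia sets by Dudko and Luo \cite{DL}. Some hypothesis is needed, since all hyperbolic components of the exponential family are unbounded \cite{EL}.
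\end{Remark}

The proof measures how expensive it is, in terms of extremal length, to cross the tree through a given small arc. After some pull-backs the arc contains many preimages of one such arc, so one of these is cheap to cross. This use of the series law goes back to Kahn \cite{Ka}. The difficulty is that the cheap crossing lies among the other branches of $f^{-1}(T)$, and one has to get out from between them. We cross those branches very far out, where this costs little because the plane is parabolic. The graph used for this is a version of the extended Speiser graph of Doyle \cite{Do}.

\subsection*{Structure of the article}
Section \ref{sec_pre} introduces gaps and their crossings. Section \ref{sec_main} contains the bounds and the proof of Theorem \ref{thm_main}. In Section \ref{sec_ex} we construct polynomial approximations, prove Theorems \ref{thm_real} and \ref{thm_hyp}, and give examples.

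\section{Preliminary constructions}\label{sec_pre}

Suppose that $g\circ\varphi=\psi\circ F$ and $Q\supset S(F)$. An isotopy of $\psi$ relative to $Q$ lifts to an isotopy of $\varphi$ relative to $F^{-1}(Q)$ that preserves the equation. So if $g$ realizes $F$, there are homeomorphisms $\psi_0,\psi_1,\dots$, all isotopic relative to $P(F)$, with
\[
g\circ\psi_{j+1}=\psi_j\circ F .
\]
We call $(\psi_j)$ a \emph{pull-back sequence}.

A locally injective map between trees is injective, so an expanding model has a critical point on $T$. If it is transcendental, it therefore has at least two singular values.

\subsection*{Gap systems}
For Theorem \ref{thm_hyp} we also admit \emph{thick} trees. These are obtained from a finite tree by adding finitely many disjoint closed Jordan discs $D_x$, each meeting the tree in finitely many arcs from its centre $x$ to $\partial D_x$. In a thick model, the only singular value allowed in $D_x$ is $x$. For combinatorial convergence we then require that $h_n$ preserves each disc and that $h_n\to\id$ uniformly on the rest of $T$.

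A \emph{gap} is an open arc that is relatively open in $T$ and misses $S(f)$. A \emph{star} at $v$ is a relatively open subset of $T$ that consists of $v$, or of $D_v$, and finitely many disjoint open arcs attached to it, its \emph{arms}.

\begin{Definition}
Let $Q\supset S(f)$ be a finite subset of $T$ that contains the centres of all discs. A \emph{gap system} for $Q$ is a finite family $\E$ of gaps, whose closures miss $Q$ and the discs, with the following properties.
\begin{itemize}
\item[(G1)] Any two points of $Q$ are separated in $T$ by a member of $\E$.
\item[(G2)] The points $v\in S(f)$ have Jordan neighbourhoods $U_v$ with disjoint closures such that $U_v\cap Q=\{v\}$ and $J_v=U_v\cap T$ is a star at $v$, each of whose arms contains a member of $\E$. The components of $f^{-1}(U_v)$ that meet some fixed neighbourhood of $T$ have bounded union.
\item[(G3)] Say that an arc $I$ \emph{covers} $e\in\E$ in $N$ steps if $f^N$ maps $I$ homeomorphically onto $e$ and the closure of each of $I,f(I),\dots,f^{N-1}(I)$ lies in a member of $\E$. Then every member of $\E$ contains the closure of an arc that covers a member of $\E$ in one step. Moreover, for some $N$, every member of $\E$ contains the closures of $16$ disjoint arcs that cover one and the same member of $\E$ in $N$ steps.
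\end{itemize}
\end{Definition}

\begin{Lemma}\label{lem_gaps}
An expanding model has a gap system for every finite set $Q$ with $S(f)\subset Q\subset T$.
\end{Lemma}

\begin{proof}
A compact neighbourhood of $T$ contains finitely many preimages of $v$. If $U_v$ is small, then only the components of $f^{-1}(U_v)$ around these points meet that neighbourhood, and they are bounded. Choose the $U_v$ in this way, with each $J_v$ a star.

Let $\Sigma$ consist of $Q$, the end and branch points of $T$ and the critical points on $T$. Choose $k$ with $\lambda^k\ge14$. For small $\eta$, cut $T$ into arcs with lengths in $[\eta,2\eta]$, including among the cut points the finite set $T\cap\bigcup_{j\le k}f^{-j}(\Sigma)$. Let $\E_0$ consist of the open middle halves of these arcs. If $\eta$ is small, then $\E_0$ satisfies (G1) and (G2).

Each $e\in\E_0$ is mapped by $f^k$ homeomorphically onto an arc of length at least $7\eta$, which contains the closures of two members of $\E_0$. For each of these two, say $e'$, choose open arcs $e=e^0\Supset e^1\Supset\dots\Supset e^k$ with $f^k(e^k)=e'$. Let $\E$ consist of $\E_0$ and all the arcs $f^j(e^j)$.

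Every member of $\E$ now contains the closure of an arc that covers a member in one step. Continuing in this way we reach $\E_0$ within $k$ steps, and from then on the number of disjoint arcs doubles every $k$ steps. For large $N$ there are $16|\E|$ of them, and $16$ of these cover the same member.
\end{proof}

Suppose that $P(f)$ is finite, and take a gap system for $Q=P(f)$. Add very small discs $D_x$, $x\in Q$, to get a thick tree $T^+$. Choose a homeomorphism $k$ that preserves $T$ and maps each $D_x$ onto the component of $f^{-1}(D_{f(x)})$ containing $x$. We take $k$ supported in small discs around $Q$ and isotopic to the identity relative to $Q$. Then $(f^+,T^+)$, with $f^+=f\circ k$, is a thick model with the same gap system. We call it the \emph{thickening} of $(f,T)$.

\begin{sa}
Until the end of Section \ref{sec_main}, $(f,T)$ is a transcendental expanding model or the thickening of one, $S=S(f)$, and $\E$ is a gap system for a set $Q\supset S\cup f(S)$. Constants $C$ and $c$ depend only on these data, unless stated otherwise.
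\end{sa}

\subsection*{Crossings}
Let $\psi$ be a homeomorphism and $K=\psi(T)$. Put $\HH=\{\Rea\xi>0\}$, and let $E_\psi:\HH\to\C\setminus K$ be a holomorphic universal covering with period $2\pi i$. It extends continuously to $\overline\HH$. We call $\Rea\xi$ the \emph{height} of $E_\psi(\xi)$.

Choose $E_{\id}$ so that $E_{\id}(0)$ lies in none of the stars $J_v$. The map $\psi$ lifts to a homeomorphism $\hat\psi$ of $\overline\HH$ that commutes with $\xi\mapsto\xi+2\pi i$. We normalize $E_\psi$ by $\hat\psi(0)=0$.

Let $J$ be a gap or one of the stars $J_v$. Its \emph{sides} are the components of $E_\psi^{-1}(\psi(J))$, taken modulo $2\pi i$. We represent each side by the interval whose lower end lies in $i[0,2\pi)$. So all sides lie in $i[0,4\pi]$, and the sides of the stars lie in $i[0,2\pi]$.

In the universal cover of $(\C\setminus K)\cup\psi(J)$, fix a lift of $\psi(J)$. Let $X_J(\psi)$ be the union of this lift and the adjacent components of the preimage of $\C\setminus K$. Thus $X_J(\psi)$ is a simply connected Riemann surface, obtained by gluing one copy of $\HH$ to $\psi(J)$ along each side. The map $\psi$ induces a homeomorphism $X_J(\id)\to X_J(\psi)$, given by $\hat\psi$ in each half-plane. We identify paths in $X_J(\psi)$ with their projections to $\C$.

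A gap $e$ has two sides. A \emph{crossing} of $e$ for $\psi$ is a rectifiable path in $X_e(\psi)$ that joins a point of height at least $1$ in one half-plane to such a point in the other. A crossing of $e$ is also a crossing of any larger gap.

A \emph{metric} is a Borel function $\rho\ge0$. Its area is $\int\rho^2$, and $|\gamma|_\rho=\int_\gamma\rho\,|dz|$. Define
\[
W(\psi)=\sup_{\rho}\ \max_{e\in\E}\ \inf\{|\gamma|_\rho:\gamma\text{ is a crossing of $e$ for $\psi$}\},
\]
where $\rho$ ranges over the metrics on $\C$ of area at most $1$. This number is finite, because each $X_e(\psi)$ contains a relatively compact tube of parallel crossings.

A \emph{ladder} is a graph with vertices $0,1,2,\dots$, an edge from $n$ to $n+1$ and a loop at each vertex. Given $s\in(0,1)$ and $\theta\in(0,2\pi)$, the ray $\{\Ima\xi=\theta,\ \Rea\xi\ge s\}$ and the lines $\{\Rea\xi=s+n\}$ form a ladder in the cylinder $\HH/2\pi i\mathbb Z$. Its \emph{foot} is the segment from $i\theta$ to $s+i\theta$.

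\begin{Lemma}\label{lem_ladder}
For a metric of area at most $A$ on this cylinder, one can choose $s$ and $\theta$ so that the squares of the lengths of the foot and of all edges sum to at most $7A$. Moreover, $\theta$ can be chosen outside any given null set.
\end{Lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the contribution of the foot and the ray has mean at most $A/2\pi$ over $\theta$. That of the loops has mean at most $2\pi A$ over $s$.
\end{proof}

Given $\psi$ and a metric $\rho$ of area at most $1$, we always fix such $s,\theta$ for $E_\psi^*\rho$. We put $\xi_0=s+i\theta$ and call
\[
\{0<\Rea\xi\le s,\ \theta-2\pi\le\Ima\xi\le\theta+4\pi\}
\]
the \emph{box}. Its boundary in $\HH$ has length at most $15$. A \emph{standard path} for a gap $e$ is a path in $X_e(\psi)$ that joins the points $\xi_0$ of the two half-planes and stays in $\psi(e)$ and the two boxes.

A crossing $\gamma$ contains a subpath that runs inside this region from the boundary of one box to that of the other. Continuing it along these boundaries, we obtain a standard path of length at most
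\begin{equation}\label{eq_std}
|\gamma|_\rho+30 .
\end{equation}

\begin{Lemma}\label{lem_geom}
Let $W_0>0$. For all $\psi$ with $W(\psi)\le W_0$ the following hold.
\begin{itemize}
\item[$(i)$] If a member of $\E$ separates $a,b\in T$, then $|\psi(a)-\psi(b)|\ge c\diam K$, where $c>0$ depends only on $W_0$.
\item[$(ii)$] The class of $\psi$ in the Teichm\"uller space of $\C\setminus Q$ lies in a compact set independent of $\psi$.
\end{itemize}
\end{Lemma}

\begin{proof}
$(i)$ By Koebe's theorem, points of height at least $1$ have distance at least $c_0\diam K$ from $K$, where $c_0$ is absolute. Suppose that $d=|\psi(a)-\psi(b)|<c_0\diam K$. Close up a crossing of the separating gap by a path of height at least $1$. The resulting loop has different winding numbers about $\psi(a)$ and $\psi(b)$, so it meets the segment between them. Hence every crossing traverses the annulus $d<|z-\psi(a)|<c_0\diam K$. The normalized logarithmic metric on this annulus gives $\log(c_0\diam K/d)\le2\pi W_0^2$.

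$(ii)$ Let $\rho$ be the hyperbolic metric of $\C\setminus\psi(Q)$, scaled to area $1$. The standard paths for the members of $\E$ and the first loop of the ladder are loops at $E_\psi(\xi_0)$. By \eqref{eq_std} they can be chosen of bounded length. Their preimages under $\psi$ represent fixed elements of $\pi_1(\C\setminus Q)$, once the base point is moved to a fixed position along a path in $\HH$. By (G1) these elements generate the group. So the hyperbolic length of each closed geodesic is bounded independently of $\psi$. The lengths of finitely many suitable curves define a proper map on Teichm\"uller space (see \cite[Section 10.7]{FM}), and the claim follows.
\end{proof}

\section{Bounds for pull-back sequences}\label{sec_main}

We fix an embedded graph $\G_0\subset\C\setminus S$ with the following parts.
\begin{itemize}
\item The ladder $\Lambda_\infty$ is the image under $E_{\id}$ of the lines $\Rea\xi=1,2,\dots$ and the ray $\{\Ima\xi=\pi,\ \Rea\xi\ge1\}$. Its first vertex is $b_0=E_{\id}(1+i\pi)$.
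\item For $v\in S$, a small ladder $\Lambda_v\subset U_v$ has nested loops that surround $v$ and shrink to it.
\item For $v\in S$, a \emph{leg} joins $b_0$ to the first vertex of $\Lambda_v$. It runs in $X_{J_v}(\id)$, starting from $1+i\pi$ in one of the half-planes.
\end{itemize}
The legs can be chosen disjoint apart from $b_0$, because the sides of the stars lie in $i[0,2\pi]$. We call the union $L_v$ of $\Lambda_v$ and its leg the \emph{limb} at $v$. All faces of $\G_0$ in $\C\setminus S$ are simply connected. Put $\G=f^{-1}(\G_0)$.

The next lemma is the only place where we use that the domain of $f$ is conformally a plane. It is a form of the criterion in \cite{Do}.

\begin{Lemma}\label{lem_cycle}
For every compact set $L\subset\C$ and every $\varepsilon>0$ there is a finite family $\Z$ of simple cycles in $\G$, each enclosing $L$, with the following property. For every function $\ell\ge0$ on the edges of $\G$, some $Z\in\Z$ has total $\ell$-length at most $\varepsilon\|\ell\|_2$.
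\end{Lemma}

\begin{proof}
The statement is invariant under separate changes of coordinates in domain and range. So we may assume that $f$ is entire with a critical point at $0$, and that $\G_0$ is piecewise smooth. We may also assume that each ladder eventually consists of a radial segment or ray and concentric circles with radii in geometric progression.

Cover $\C\setminus S$ by round discs $B$, with bounded overlap, whose doubles miss $S$. Choose the cover periodic under scaling near each point of $S\cup\{\infty\}$. Let $B'$ range over the components of the sets $f^{-1}(B)$. Each $B'$ meets boundedly many faces of $\G$, and each closed face meets boundedly many $B'$. Let $a(B')$ be the total $\ell$-length of the boundaries of the faces whose closures meet $B'$. Then $\sum a(B')^2\le C\|\ell\|_2^2$.

The lift of the doubled disc omits $0$, so $\log z$ is univalent on it. By Koebe's theorem, the diameter $t(B')$ of $\log B'$ is bounded, and $t(B')^2$ is at most $C$ times the area of $\log B'$. Hence $\sum t(B')^2\le CA$ for $A\ge1$, where the sum is over the $B'$ that meet $\{R\le|z|\le Re^A\}$. By the Cauchy--Schwarz inequality,
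\[
\int_R^{Re^A}\ \sum_{B'\cap\{|z|=r\}\ne\emptyset}a(B')\ \frac{dr}r\le C\sqrt A\,\|\ell\|_2 .
\]
Choose a compact set of radii in $[R,Re^A]$, of logarithmic measure at least $A/2$, whose circles miss the discrete set $f^{-1}(S)$. Together these circles meet only finitely many closed faces, all of which lie in $\{|z|>R/C\}$. For one of the radii the sum under the integral is at most $2C\|\ell\|_2/\sqrt A$.

Push the corresponding circle to the boundaries of the faces it meets. The resulting closed edge path winds around $0$, so it contains a simple cycle enclosing $0$. This cycle has length at most $2C\|\ell\|_2/\sqrt A$ and belongs to a finite family independent of $\ell$. Now take $R$ and $A$ large.
\end{proof}

We next find a copy of $\G_0$ that is short in a given metric.

\begin{Lemma}\label{lem_spider}
Let $\psi$ be a homeomorphism and $\rho$ a metric of area at most $1$. There is a continuous map $\kappa:\G_0\to\C\setminus\psi(S)$ such that:
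\begin{itemize}
\item[$(i)$] $\kappa(\Lambda_\infty)$ is the image under $E_\psi$ of the ladder chosen for $\rho$;
\item[$(ii)$] the squares of the $\rho$-lengths of the images of all edges sum to at most $C(W(\psi)+1)^2$;
\item[$(iii)$] there is a homotopy from the inclusion of $\G_0$ to $\psi^{-1}\circ\kappa$ in which $\Lambda_\infty$ moves in $\C\setminus T$, each limb $L_v$ moves in $X_{J_v}(\id)\setminus\{v\}$, and $b_0$ follows a path in $\HH$ from $1+i\pi$ to $\hat\psi^{-1}(\xi_0)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Define $\kappa$ on $\Lambda_\infty$ by $(i)$. Fix $v\in S$ and write $X=X_{J_v}(\psi)$.

For each arm of $J_v$, choose a member of $\E$ in it and a standard path for that gap of length at most $W(\psi)+31$. In $X$ these paths join the points $\xi_0$ of consecutive half-planes. They form a loop $\gamma_v$ of length at most $C(W(\psi)+1)$. This loop crosses each arm algebraically once, so it winds once around $\psi(v)$.

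Let $\Delta$ be the component of $X\setminus\gamma_v$ containing $\psi(v)$. It is simply connected and relatively compact in $X$. It lies in the union of $\psi(J_v)$ and the boxes, because $\gamma_v$ has winding number $0$ about every other point. So the projection $\Delta\to\C$ has multiplicity at most $C$, and the lift of $\rho$ to $\Delta$ has area at most $C$.

Identify $\Delta\setminus\{\psi(v)\}$ conformally with $\HH/2\pi i\mathbb Z$, and apply Lemma \ref{lem_ladder}. Almost every foot has finite Euclidean length, so we may assume that the foot lands on $\gamma_v$. Let $\kappa$ map $\Lambda_v$ to this ladder. Let it map the leg to the path that starts at $\xi_0$ in the appropriate half-plane, follows $\gamma_v$ to the landing point, and then follows the foot. This proves $(ii)$.

Both $\C\setminus T$ and $X_{J_v}(\id)\setminus\{v\}$ are annuli. With the loops oriented consistently, the two maps in $(iii)$ induce the same isomorphisms on the fundamental groups. This gives the homotopy.
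\end{proof}

Let $g$ be entire with finitely many singular values, and let $\rho'$ be a metric. Off the singular values put
\[
g_*\rho'(w)=\Bigl(\sum_{g(z)=w}\frac{\rho'(z)^2}{|g'(z)|^2}\Bigr)^{1/2}.
\]
This metric has at most the area of $\rho'$. If $\gamma_i$ are distinct lifts of a path $\gamma$ that misses the singular values, then Minkowski's inequality gives
\begin{equation}\label{eq_mink}
\Bigl(\sum_i|\gamma_i|_{\rho'}^2\Bigr)^{1/2}\le|\gamma|_{g_*\rho'} .
\end{equation}

\begin{Proposition}\label{prop_lift}
For every $\varepsilon>0$ there are $R$ and $C_\varepsilon$ with the following property. Let $(\wt f,T)$ be a model with $S(\wt f)=S$ that agrees with $f$ on $\{|z|\le R\}$. Let $g$ be entire with $g\circ\varphi=\psi\circ\wt f$. Let $\rho'$ have area at most $1$, and put $\rho=g_*\rho'$.

Suppose that $\gamma$ is a crossing of a gap $e$ for $\psi$, and that $e_1,\dots,e_m$ are distinct components of $\wt f^{-1}(e)$ which are gaps. Then there are crossings $\gamma_i$ of $e_i$ for $\varphi$ with
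\[
\Bigl(\sum_{i=1}^m|\gamma_i|_{\rho'}^2\Bigr)^{1/2}\le|\gamma|_\rho+\sqrt m\,\bigl(\varepsilon W(\psi)+C_\varepsilon\bigr).
\]
\end{Proposition}

\begin{proof}
Write $K'=\varphi(T)$, so that $g(K')\subset K$. Take $\kappa$ from Lemma \ref{lem_spider}. The homotopy in that lemma misses $S$, so it lifts under $\wt f$. The lift is a homotopy from the inclusion of $\wt f^{-1}(\G_0)$ to a map $\varphi^{-1}\circ\wt\kappa$, where $g\circ\wt\kappa=\kappa\circ\wt f$. Give each edge of $\wt f^{-1}(\G_0)$ the $\rho'$-length $\ell$ of its image under $\wt\kappa$. By \eqref{eq_mink},
\begin{equation}\label{eq_ell}
\|\ell\|_2\le C(W(\psi)+1),
\end{equation}
and $\ell\le3$ on each edge over $\Lambda_\infty$.

\emph{Step 1: only a bounded part of the graph meets $T$ during the lifted homotopy.} Edges over $\Lambda_\infty$ never meet $T$, since $\wt f(T)\subset T$.

Suppose that a component $Y$ of $\wt f^{-1}(L_v)$ passes through $y\in T$ at some time. Then some path in $X_{J_v}(\id)\setminus\{v\}$ from $\wt f(y)\in J_v$ to $\Lambda_v$ has a lift that starts at $y$ and ends on $Y$. The fundamental group of this surface is generated by a loop of $\Lambda_v$, whose lifts stay in $Y$. So we may take the path inside $U_v\setminus\{v\}$. Hence the part of $Y$ over $\Lambda_v$ lies in the component of $\wt f^{-1}(U_v)$ that contains $y$.

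For $\wt f=f$, condition (G2) shows that there are finitely many such components, each of finite degree. So all such $Y$ lie in a compact set $L$. If $R$ is large, these components and their legs are the same for $\wt f$ as for $f$.

\emph{Step 2: lifting the crossing.} By \eqref{eq_std}, replace $\gamma$ by a standard path of length at most $|\gamma|_\rho+30$. The surface $X_e(\psi)$ is simply connected and its projection misses the singular values of $g$. So for each $i$ the projection lifts under $g$ to a map that sends $\psi(e)$ to $\varphi(e_i)$. This map sends both half-planes into $\C\setminus K'$. It therefore factors through $X_{e_i}(\varphi)$, with the two half-planes going to different half-planes. We obtain distinct lifts $\gamma_i'$ of the standard path, and \eqref{eq_mink} applies to them.

By Lemma \ref{lem_spider}$(iii)$, each endpoint of $\gamma_i'$ has the form $\wt\kappa(b)$. Here $b\in\wt f^{-1}(b_0)$ is the image of $1+i\pi$ under the corresponding lift of $X_e(\id)$.

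Only finitely many points $b$ arise in this way. Indeed, $e$ lies in one of finitely many maximal gaps, and finitely many components of their preimages meet $T$. Passing to the maximal gap changes the coordinate in each half-plane by at most one period. For large $R$ these points are the same for $\wt f$ as for $f$. Enlarge $L$ so that it contains them and $T$.

\emph{Step 3: reaching height $1$.} Apply Lemma \ref{lem_cycle} to $L$ and a small multiple of $\varepsilon$. Take $R$ so large that all cycles of $\Z$ lie in $\{|z|<R\}$. By \eqref{eq_ell}, some $Z\in\Z$ has $\ell$-length at most $\varepsilon(W(\psi)+1)/2$. By Step 1, the loop $\wt\kappa(Z)$ lies in $\C\setminus K'$ and winds once around $K'$.

Let $b$ be one of the points from Step 2. Under $f$, the ray of $\Lambda_\infty$ has a lift from $b$ that tends to $\infty$. This lift meets $Z$ after a number of edges bounded in terms of $\varepsilon$, since $\Z$ is finite. Follow it to $Z$, go once around $Z$, and apply $\wt\kappa$. We get a path in $\C\setminus K'$ that starts at $\wt\kappa(b)$ and has length at most $\varepsilon W(\psi)/2+C_\varepsilon$.

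If this path reaches height $1$ with respect to $\varphi$, stop there. Otherwise $\wt\kappa(Z)$ lies below height $1$, so it meets every segment $E_\varphi(\{0<\Rea\xi\le1,\ \Ima\xi=\theta'\})$. One of these segments has $\rho'$-length at most $1$, and we follow it from the intersection point to height $1$.

Attaching such paths to both ends of $\gamma_i'$ gives a crossing $\gamma_i$ of $e_i$. The estimate follows after enlarging $C_\varepsilon$.
\end{proof}

We can now prove the bound on which everything else rests.

\begin{Theorem}\label{thm_bound}
There is a constant $W_*$ with the following property. Let $F_n$ converge combinatorially to $(f,T)$. Then, for all large $n$, every pull-back sequence $(\psi_j)$ of a realization of $F_n$ satisfies $W(\psi_j)\le W_*$ for all large $j$.
\end{Theorem}

\begin{proof}
Take $N$ from (G3) and put $\varepsilon=2^{-N-2}$. The inclusions in (G3) are compact, so for large $n$ they also hold for $F=F_n=f_n\circ h_n$. Let $g$ be the realization.

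For large $n$, Proposition \ref{prop_lift} applies with $\wt f=f_n$, $\psi=\psi_j$ and $\varphi=\psi_{j+1}\circ h_n^{-1}$. A crossing of $h_n(I)$ for $\varphi$ is a crossing of $I$ for $\psi_{j+1}$. So the proposition lifts crossings along the branches of $F^{-1}$ that occur in (G3).

Write $W_j=W(\psi_j)$. The first part of (G3) gives $W_{j+1}\le2W_j+C$, and hence $W_j\le2^j(W_0+C)$.

Let $\rho_N$ be a metric of area at most $1$, and define $\rho_j=g_*\rho_{j+1}$ for $j<N$. Fix $e\in\E$. Let $I_1,\dots,I_{16}\subset e$ be disjoint arcs that cover $e^*\in\E$ in $N$ steps. Let $\mathcal A_j$ be the set of distinct arcs among the $F^{N-j}(I_i)$. Then $\mathcal A_0=\{e^*\}$, and each arc in $\mathcal A_{j+1}$ is a component of the preimage of an arc in $\mathcal A_j$.

Start with a crossing of $e^*$ for $\psi_0$ of $\rho_0$-length at most $W_0+1$. Proposition \ref{prop_lift} successively yields crossings for $\psi_j$ of all arcs in $\mathcal A_j$. If $\sigma_j$ is the $\ell^2$-norm of their $\rho_j$-lengths, then
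\[
\sigma_0\le W_0+1,\qquad \sigma_{j+1}\le\sigma_j+4(\varepsilon W_j+C).
\]
One of the $16$ crossings at the last level has length at most $\sigma_N/4$, and it is a crossing of $e$. Since $e$ and $\rho_N$ were arbitrary,
\[
W_N\le\frac{W_0+1}4+\sum_{j<N}(\varepsilon W_j+C)\le\frac{W_0}2+C' .
\]
The same argument gives $W_{j+N}\le W_j/2+C'$ for every $j$. As all $W_j$ are finite, we can take $W_*=2C'+1$.
\end{proof}

Fix two points $a,b\in S$. Let $g_n$ realize $F_n=f_n\circ h_n$, with pull-back sequence $(\psi_{n,j})_j$. After an affine conjugation we have $\psi_{n,j}(a)=0$ and $\psi_{n,j}(b)=1$ for all $j$.

\begin{Theorem}\label{thm_compact}
Suppose that $F_n$ converges combinatorially to $(f,T)$. Along a subsequence there are indices $j=j(n)$ and homeomorphisms $\psi_n^*,\varphi_n^*$ such that:
\begin{itemize}
\item $g_n\circ\varphi_n^*=\psi_n^*\circ f_n$;
\item $\psi_n^*$ is isotopic to $\psi_{n,j}$ relative to $Q$, and $\varphi_n^*$ is isotopic to $\psi_{n,j+1}\circ h_n^{-1}$ relative to $f_n^{-1}(Q)$;
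\item $\psi_n^*$ and $\varphi_n^*$ converge uniformly on the sphere to homeomorphisms $\psi^*$ and $\varphi^*$.
\end{itemize}
Moreover, $g_n$ converges in the metric $\chi_{\dyn}$ to $g=\psi^*\circ f\circ(\varphi^*)^{-1}\in M(f)$.
\end{Theorem}

\begin{proof}
Write $f=\alpha\circ f_0\circ\beta^{-1}$ with $f_0$ entire. By Theorem \ref{thm_bound}, choose $j$ so that $W(\psi_{n,j})$ and $W(\psi_{n,j+1})$ are at most $W_*$. By Lemma \ref{lem_geom}$(ii)$, $\psi_{n,j}$ is isotopic relative to $Q$ to a map $\psi_n^*$ such that $\psi_n^*\circ\alpha$ is quasiconformal, with dilatation bounded independently of $n$. These maps are normalized at $a$ and $b$, so a subsequence converges.

Lifting the isotopy gives $\varphi_n^*$. On any given compact set, $f_n=f$ for large $n$. There $\varphi_n^*\circ\beta$ is quasiconformal with the same bound.

Since $f(S)\subset Q$, we have $\varphi_n^*(x)=\psi_{n,j+1}(h_n^{-1}(x))$ for $x=a,b$. The set $\psi_{n,j+1}(T)$ contains $0$ and $1$, so it has bounded diameter by (G1) and Lemma \ref{lem_geom}$(i)$. For large $n$, a member of $\E$ separates $h_n^{-1}(a)$ from $h_n^{-1}(b)$. By the same lemma, $\varphi_n^*(a)$ and $\varphi_n^*(b)$ stay bounded and a definite distance apart.

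Therefore a subsequence of $\varphi_n^*\circ\beta$ converges locally uniformly to a quasiconformal embedding of $\C$ into $\C$, which is necessarily onto. The convergence is then uniform on the sphere. It follows that $g_n\to g$ locally uniformly, so $g$ is entire. Finally, $S(g_n)=\psi_n^*(S)$ converges to $\psi^*(S)=S(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Combine Lemma \ref{lem_gaps}, for $Q=S\cup f(S)$, with Theorem \ref{thm_compact}.
\end{proof}

\section{Construction of examples}\label{sec_ex}

\subsection*{Polynomial approximations}
Let $(f,T)$ be a transcendental expanding model. We first make the degree finite and then make the singular orbits finite. The first step is the truncation used in \cite{MPR}. We recall it because $f$ need not be postsingularly finite.

\begin{Lemma}\label{lem_trunc}
For every closed disc $L$ there is a topological entire map $\wt f$ of finite degree with $\wt f=f$ on $L$ and $S(\wt f)=S(f)$.
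\end{Lemma}

\begin{proof}
Cut the plane along disjoint arcs from the singular values to $\infty$. Call the components of the preimage of the cut plane \emph{sheets}. Crossing the cut at $v$ repeatedly in one direction arranges the sheets into finite cycles and bi-infinite chains, which we call \emph{fans}. Since the plane is simply connected, the incidence graph of sheets and fans is a tree.

Choose a set of $d$ sheets whose closures cover a neighbourhood of $L$, which spans a connected subtree, and which meets each fan in a block of consecutive sheets. Choose it so large that each $v$ has a block of more than one sheet. Glue the sheets as before, but close up each block cyclically around a point over $v$.

The result is a connected branched cover of $\C$ of degree $d$ with singular set $S(f)$. By the tree structure its total branching is $d-1$. So it has Euler characteristic $1$ and is a plane. It contains a copy of a neighbourhood of $L$, and by the Schoenflies theorem we can identify it with $\C$ by the identity on $L$.
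\end{proof}

\begin{Lemma}\label{lem_close}
Let $Q_0\subset T$ be finite and $\eta>0$. There is a homeomorphism $h$ with $h(T)=T$, isotopic to the identity relative to $Q_0$ and moving points of $T$ by less than $\eta$, such that $(f\circ h,T)$ is expanding and every point of $Q_0$ has a finite orbit under $f\circ h$.
\end{Lemma}

\begin{proof}
Enlarge $Q_0$ so that it contains the end and branch points of $T$ and the critical points on $T$. Call $z\in Q_0$ \emph{good} if its orbit is finite or returns to $Q_0$. If all points are good, then all their orbits are finite. So it suffices to make one more point good by an arbitrarily small perturbation that keeps the map expanding and the good points good.

Let $F$ be the current map, with expansion constant $\lambda$. Let $z$ be a point that is not good, and put $x=F(z)$. Choose $N$ with $\lambda^N>\lambda/(\lambda-1)$. Choose an open arc $U\ni x$ that is disjoint from $F(U),\dots,F^N(U)$, from $Q_0$, and from the finite orbit segments that make the good points good.

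For $0\le t\le t_0$, let $h_t$ be a continuous family of homeomorphisms that preserve $T$, with $h_0=\id$. We take them supported in a small disc that meets $T$ inside $U$, moving $x$ by exactly $t$ and other points of $T$ by at most $t$. For small $t_0$ we can take their bi-Lipschitz constants on $T$ so close to $1$ that each $F\circ h_t$ is expanding.

Put $x_n(t)=(F\circ h_t)^n(x)$, and suppose that $x_n(t)\notin Q_0$ for all $n$ and $t$. By continuity, $x_n(0)$ and $x_n(t_0)$ lie in the same component of $T\setminus Q_0$, and $F$ is injective there. Their distance $d_n$ therefore satisfies
\[
d_N\ge\lambda^Nt_0\qquad\text{and}\qquad d_{n+1}\ge\lambda(d_n-t_0).
\]
By the choice of $N$ this forces $d_n\to\infty$, which is absurd. Hence $z$ is good for some $F\circ h_t$.
\end{proof}

\begin{Lemma}\label{lem_poly}
An expanding model $(F,T)$ of finite degree with $P(F)$ finite is realized by a polynomial.
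\end{Lemma}

\begin{proof}
By the theorems of Thurston and Levy--Berstein (\cite{DH}, \cite{BFH}, \cite[Theorem 10.3.8]{Hu}), a postcritically finite topological polynomial is realized unless it has a degenerate Levy cycle. Such a cycle gives an integer $p$, two distinct points $x,y\in P(F)$ and a Jordan disc $D$ containing them. For every $n$, some Jordan disc containing $x$ and $y$ is mapped homeomorphically onto $D$ by $F^{np}$, with $x$ and $y$ fixed.

Take an arc in $D$ from $x$ to $y$ that meets $T$ in finitely many points. It has a lift from $x$ to $y$ under each $F^{np}$. Push its pieces in $\C\setminus T$ onto $T$, keeping their endpoints fixed. This gives a concatenation of $m$ arcs in $T$, where $m$ does not depend on $n$.

The homotopy lifts, so $x$ and $y$ are joined in the tree $F^{-np}(T)$ by $m$ arcs, on each of which $F^{np}$ is injective. These arcs cover the arc $[x,y]\subset T$. Thus $[x,y]$ has length at most $m\lambda^{-np}$ times the length of $T$. Letting $n\to\infty$ gives a contradiction.
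\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_real}]
Take $f_n$ from Lemma \ref{lem_trunc}, for an exhaustion of $\C$ by discs containing $T$. Take $h_n$ from Lemma \ref{lem_close}, with $\eta=1/n$ and $Q_0=\bigcup_{i\le n}f^i(S(f))$. The maps $F_n=f_n\circ h_n$ converge combinatorially to $(f,T)$. By Lemma \ref{lem_poly} they are realized by postcritically finite polynomials $g_n$.

Normalize as in Theorem \ref{thm_compact}, and pass to a subsequence along which $g_n\to g\in M(f)$ and $\psi_{n,0}$ converges on $S(f)$. This proves $(iii)$.

A point $x=f^i(v)$, with $v\in S(f)$, lies in $P(F_n)$ for large $n$. Then $\psi_{n,j}(x)=g_n^i(\psi_{n,0}(v))$ for all $j$. So the limit $\iota(x)=\lim_n\psi_{n,0}(x)$ exists. It satisfies $g\circ\iota=\iota\circ f$ and $\iota(\Orb(f))=\Orb(g)$. For large $n$ and $j$ the trees $\psi_{n,j}(T)$ contain $0$ and have uniformly bounded diameter, so $P(g)$ is bounded.

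Given $\eta>0$, take a gap system for a finite set so dense in $T$ that any two points at distance at least $\eta$ are separated by one of its gaps. By Theorem \ref{thm_bound} and Lemma \ref{lem_geom}$(i)$, there is $c>0$ with $|\iota(x)-\iota(y)|\ge c$ for all $x,y\in\Orb(f)$ at distance at least $\eta$. Hence $\iota$ is injective and $\iota^{-1}$ is uniformly continuous, which gives $(ii)$.

For $(i)$, we may assume $Q\supset S(f)$. Apply Theorem \ref{thm_compact} to a gap system for $Q\cup f(Q)$. For large $n$, the map $h_n$ is isotopic to the identity relative to $Q$, and $Q\subset P(F_n)$. So $\psi_n^*$ and $\varphi_n^*$ are isotopic relative to $Q$, and they agree with $\psi_{n,0}$ there. Uniformly close homeomorphisms of the sphere that fix $Q\cup\{\infty\}$ are isotopic relative to this set. Therefore $\psi^*$ and $\varphi^*$ are isotopic relative to $Q$, and they agree with $\iota$ on $Q$.
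\end{proof}

\subsection*{Nonescaping-hyperbolic components}
We use two standard facts \cite{EL,MSS}. First, a path in $M(g)$ that starts at $g$ has the form $\alpha_t\circ g\circ\beta_t^{-1}$, with continuous families of homeomorphisms starting at the identity. Second, the Julia set moves holomorphically over a nonescaping-hyperbolic component. In particular, the Fatou components and their hyperbolic metrics vary continuously there.

\begin{proof}[Proof of Theorem \ref{thm_hyp}]
Put $P=P(f)$. Let $(f\circ k,T^+)$ be the thickening, with discs $D_x$, $x\in P$. The models $(f_n\circ k,T^+)$ converge combinatorially to it. By Theorem \ref{thm_compact}, it suffices to show for large $n$ that every $q\in H_n$ realizes $f_n\circ k\circ h$, for some homeomorphism $h$ supported in the discs.

Write $F=f_n\circ k$. The function $g_n$ realizes $F$, and the points of $P(g_n)$ lie in distinct simply connected Fatou components. Join $g_n$ to $q$ by a path $q_t$, $0\le t\le1$, in $H_n$. For $x\in P$, let $V_x(t)$ be the continuation of the corresponding Fatou component. Continue the point of $P(g_n)$ in it to a point $x(t)\in V_x(t)$, taking the attracting periodic point when $x$ is periodic.

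Let $B_x(t)$ be the closed hyperbolic disc in $V_x(t)$ with centre $x(t)$ and radius $R_x$. We can choose the radii, independently of $t$, so that $B_v(t)$ contains the singular value of $q_t$ corresponding to $v$ in its interior, and
\[
q_t(B_x(t))\subset\inter B_{F(x)}(t).
\]
Indeed, by the Schwarz lemma it suffices to let the radii grow fast along preperiodic orbits. On each cycle we take them large and slightly increasing, ending with a step of degree greater than one.

Choose a path of homeomorphisms $\psi_t$ that map $D_x$ onto $B_x(t)$ and the singular values of $F$ to those of $q_t$. Take $\psi_0$ in the isotopy class by which $g_n$ realizes $F$. Lifting gives a path $\varphi_t$ with $q_t\circ\varphi_t=\psi_t\circ F$, where $\varphi_0$ is isotopic to $\psi_0$ relative to $P$.

Put $\chi_t=\varphi_t^{-1}\circ\psi_t$. Then $\chi_t(D_x)$ lies in a component of $F^{-1}(\inter D_{F(x)})$. At $t=0$ this component is $\inter D_x$, and by continuity it is so for all $t$. Hence $\chi_1$ is joined to the identity by a path of homeomorphisms that keep each $x\in P$ inside $\inter D_x$.

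The map $\psi_1$ conjugates $F\circ\chi_1$ to $q$. Choose closed discs $D_x'\subset\inter D_x$, with $x\in\inter D_x'$, whose union $D'$ contains $P(F\circ\chi_1)$. By isotopy extension there is a homeomorphism $h$, supported in $\bigcup D_x$, such that $h^{-1}\circ\chi_1$ is the identity on $D'$ and is isotopic to the identity relative to $P$. Relative to $D'$, this map is isotopic to a product of Dehn twists about the discs $D_x'$. These twists can be absorbed into $h$.

Now $h$ is isotopic to $\chi_1$ relative to $D'$, and $P(F\circ h)=P(F\circ\chi_1)\subset D'$. We have
\[
q\circ(\varphi_1\circ h)=\psi_1\circ(F\circ h),
\]
and $\varphi_1\circ h$ is isotopic to $\psi_1$ relative to $D'$. So $q$ realizes $F\circ h$.
\end{proof}

\begin{exm}
Let $f_0$ be any transcendental entire function with finitely many singular values and a critical point $c_0$. Let $1<s<2$ and $T=[0,1]$. Choose a homeomorphism $\alpha$ that sends $f_0(c_0)$ to $1$ and the other singular values to arbitrary distinct points of $[0,1-s/2)$.

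Two lifts of $[1-s/2,1]$ under $\alpha\circ f_0$ that end at $c_0$ form an arc. So we can choose $\beta$ such that $f=\alpha\circ f_0\circ\beta^{-1}$ satisfies
\[
f(x)=1-s\,|x-\tfrac12|\qquad\text{on }T.
\]
This is an expanding model. By Theorem \ref{thm_real}, $M(f_0)$ contains a function with bounded postsingular set whose singular values all follow the prescribed orbits of this tent map, in the sense of that theorem.

For $s=(1+\sqrt5)/2$ the point $1/2$ has period three. If the other singular values are placed at iterated preimages of $1/2$, then Theorem \ref{thm_hyp} gives a relatively compact nonescaping-hyperbolic component in $M(f_0)$ modulo affine conjugacy.
\end{exm}

\begin{Remark}
Our bounds keep distinct points of the tree apart. They do not show that nearby points stay close, which would give the continuity of $\iota$ in Theorem \ref{thm_real}. When no critical point on $T$ is periodic, this continuity and the uniqueness of $g$ would amount to a rigidity theorem of Yoccoz type for arbitrary functions with finitely many singular values. We leave this question open.
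\end{Remark}

\end{document}
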